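\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,mathtools,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Ramsey-Tur\'an cuts from two random edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Balogh, Chen, and Lidick\'y showed that deleting $(1/18+o(1))n^2$ edges suffices to make an $n$-vertex $K_5$-free graph with independence number $o(n)$ bipartite, and that $1/18$ cannot be lowered.
We give a simpler proof. After the usual passage to a weighted graph, it uses a single random cut: pick two edges $uv$ and $u'v'$ independently, and take $(N(v)\setminus N(u))\cup(N(v')\setminus N(u'))$ as one side.
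\end{abstract}

\section{Introduction}\label{sec:intro}

How far from bipartite can a graph be if it avoids a fixed clique?
For triangle-free graphs on $n$ vertices, Erd\H{o}s~\cite{Erdos} conjectured that one never has to delete more than $n^2/25$ edges.
Erd\H{o}s, Faudree, Pach, and Spencer~\cite{EFPS} obtained the bound $n^2/18$, and Balogh, Clemen, and Lidick\'y~\cite{BClL} lowered it to $n^2/23.5$.
For $K_4$-free graphs the sharp constant is known.

\begin{theorem}[Sudakov~\cite{Sudakov}]\label{thm:sudakov}
A $K_4$-free graph on $n$ vertices has a bipartition with at most $n^2/9$ edges inside the parts.
\end{theorem}

Recently, Balogh, Chen, and Lidick\'y~\cite{BCL} proved a weighted theorem which contains both Theorem~\ref{thm:sudakov} and the bound $n^2/18$ for triangle-free graphs.

\begin{theorem}[Balogh, Chen, and Lidick\'y~\cite{BCL}]\label{thm:weighted}
In a $K_4$-free graph $G$ on $n$ vertices, give weight $1/2$ to the edges that lie in a triangle and weight $1$ to the remaining edges.
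Then $G$ has a bipartition in which the edges inside the parts weigh at most $n^2/18$ in total.
\end{theorem}

These weights come from Ramsey-Tur\'an theory, which studies $H$-free graphs with sublinear independence number, see~\cite{BE,EHSS,Sz72}.
The corresponding version of the question of Erd\H{o}s was introduced in~\cite{BCL}.

\begin{definition}
Let $D_2^\#(n,H,m)$ be the least $t\ge0$ such that each $H$-free graph $G$ on $n$ vertices with $\alpha(G)\le m$ has a bipartition with at most $t$ edges inside the parts. Put
\[
d_2(H)\coloneqq\lim_{\delta\to0}\limsup_{n\to\infty}\frac{D_2^\#(n,H,\delta n)}{\binom n2}.
\]
\end{definition}

The purpose of this note is to give a simpler proof of the main result of~\cite{BCL}.

\begin{theorem}[Balogh, Chen, and Lidick\'y~\cite{BCL}]\label{thm:main}
\[
d_2(K_5)=\frac19.
\]
\end{theorem}

The difficulty lies in Theorem~\ref{thm:weighted}, which has two proofs in~\cite{BCL}.
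The first combines a flag algebra computation with Theorem~\ref{thm:sudakov}.
The second, found by ChatGPT and given in~\cite[Appendix D]{BCL}, is the simplest earlier proof that we know.
It splits the light neighborhood of each vertex by a stability form of Mantel's theorem, builds a nearly independent random set from the pieces, thins this set with degree-dependent probabilities, and takes the union of two copies.
The error left by the splitting is cancelled against a second family of cuts, and the proof ends by maximizing a piecewise polynomial.

We keep one idea from that proof, the union of two independent copies of a random set, and apply it to
\[
S=N(v)\setminus N(u),\qquad\text{where $uv$ is a random edge.}
\]
The new observation is that $x\in S$ exactly when the chosen edge leaves $N(x)$ in the direction from $v$ to $u$.
So $\PP[x\in S]$ is itself the normalized weight of a cut, and the maximum cut bounds all these probabilities at once. This makes thinning unnecessary.
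Moreover, the expected weight of the cut given by $S$ has an exact formula, which we estimate by completing squares.
No splitting of neighborhoods, Mantel-type estimate or second family of cuts is needed, and Theorem~\ref{thm:sudakov} follows from the argument instead of being used in it.
Cuts defined by the two ends of a random edge go back to~\cite{EFPS}, and Norin and Sun~\cite{NS} also analyze such cuts by counting quadruples of vertices.

In Section~\ref{sec:prelim} we derive Theorem~\ref{thm:main} from Theorem~\ref{thm:weighted}. This part is standard and follows the route of~\cite{BCL}; we supply the details so that no statement of~\cite{BCL} is assumed.
The new argument consists of two short lemmas, proved in Sections~\ref{sec:union} and~\ref{sec:count}, and can be read starting from Section~\ref{sec:def}.

\section{Preliminary}\label{sec:prelim}

The lower bound comes from a three-class version of the Bollob\'as--Erd\H{o}s graph~\cite{BE}, see also~\cite{BLS}.
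We bound its independence number by passing to cones, as in~\cite{ABV}, and using the isodiametric inequality~\cite[Section 2.2]{EG}: a measurable set in $\mathbb R^r$ of diameter at most $2\rho$ has volume at most that of a ball of radius $\rho$.

\begin{proposition}\label{prop:BE}
Let $0<\eta<1/8$ and let $m$ be sufficiently large. There is a $K_5$-free graph with independence number at most $6\eta m$, whose vertices form three classes of size $m$, such that\\
(i) every vertex has at least $(1/2-2\eta)m$ neighbors in each of the other two classes;\\
(ii) the ends of every edge joining two classes have between $(1/4-2\eta)m$ and $(1/4+2\eta)m$ common neighbors in the third class.
\end{proposition}

\begin{proof}
Let $\lambda$ be the uniform probability measure on the unit sphere in $\mathbb R^r$, and put $\mu=r^{-1/3}$.
Call two points $x,y$ of the sphere \emph{linked} if $\mu^2<\langle x,y\rangle<\mu$.
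A random point can be written as $z=g/|g|$ with $g$ a standard Gaussian vector, and $|g|/\sqrt r\to1$ in probability as $r\to\infty$.
Hence $\sqrt r(\langle x,z\rangle,\langle y,z\rangle)$ tends in distribution to a pair of independent standard normal variables, uniformly over linked pairs $x,y$.
Since $\sqrt r\mu^2\to0$ and $\sqrt r\mu\to\infty$, we can fix $r$ so large that $z$ is linked to any given point with probability at least $1/2-\eta$, and to both points of any linked pair with probability within $\eta$ of $1/4$.
We also require $3\mu<2$ and $(1-\mu^2/16)^{r/2}\le\eta$.
Partition the sphere into finitely many measurable cells of diameter at most $\mu/4$.

Sample $3m$ points independently, $m$ for each class.
Join $x$ and $y$ in the same class if $|x+y|<\mu$, and in different classes if they are linked.
By Chernoff's bound and a union bound over $O(m^2)$ events, for large $m$ there is an outcome in which (i) and (ii) hold and every union $A$ of cells contains at most $(\lambda(A)+\eta)m$ points of each class.

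A triangle $xyz$ inside a class would give $2=|(x+y)+(x+z)-(y+z)|<3\mu$.
A $K_4$ with $x,x'$ in one class and $y,y'$ in another would give $4\mu^2<\langle x+x',y+y'\rangle<\mu^2$.
So a clique has at most $2+1+1$ vertices.

Finally, let $I$ be an independent set inside a class, and let $A$ be the union of the cells that meet $I$.
All $x,y\in A$ satisfy $|x+y|\ge\mu/2$, so $|x-y|\le2\rho$, where $\rho=(1-\mu^2/16)^{1/2}$.
The cone $\{tx:x\in A,\ 0\le t\le1\}$ has diameter at most $\max\{1,2\rho\}=2\rho$, and it fills a fraction $\lambda(A)$ of the unit ball.
Thus $\lambda(A)\le\rho^r\le\eta$, and $|I|\le2\eta m$.
\end{proof}

For the upper bound we use the Regularity Lemma.
A pair $(X,Y)$ of disjoint vertex sets has \emph{density} $e(X,Y)/(|X||Y|)$.
It is \emph{$\varepsilon$-regular} if this density changes by at most $\varepsilon$ on passing to any $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\varepsilon|X|$ and $|Y'|\ge\varepsilon|Y|$.

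\begin{theorem}[Szemer\'edi~\cite{Sz78}]\label{thm:reg}
For every $\varepsilon>0$ there is an $M$ such that every graph on $n\ge M$ vertices has a vertex partition $V_0,V_1,\dots,V_k$ with $1/\varepsilon\le k\le M$, $|V_0|\le\varepsilon n$ and $|V_1|=\dots=|V_k|$, in which all but at most $\varepsilon k^2$ of the pairs $(V_i,V_j)$ with $1\le i<j\le k$ are $\varepsilon$-regular.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:weighted}}

For the lower bound, take the graph of Proposition~\ref{prop:BE} with $m=\lfloor n/3\rfloor$, and add at most two isolated vertices to reach $n$ vertices.
For large $n$, its independence number is at most $3\eta n$.
At least $(1/2-2\eta)(1/4-2\eta)m^3$ triangles meet all three classes, and no edge lies in more than $(1/4+2\eta)m$ of them.
Hence every bipartition has at least
\[
\frac{(1/2-2\eta)(1/4-2\eta)}{1/4+2\eta}\left\lfloor\frac n3\right\rfloor^2
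\]
edges inside its parts. Letting $n\to\infty$ and then $\eta\to0$ gives $d_2(K_5)\ge1/9$.

For the upper bound, fix $0<\eta\le1/4$, put $\varepsilon=\eta^4$, and take $M$ from Theorem~\ref{thm:reg}.
Consider a $K_5$-free graph $G$ on $n\ge M$ vertices with $\alpha(G)\le\varepsilon n/(2M)$, together with its partition $V_0,\dots,V_k$.
The clusters $V_1,\dots,V_k$ have size $\ell>n/(2M)$, so every set of at least $\varepsilon\ell$ vertices spans an edge.
Let $R$ be the graph on $\{1,\dots,k\}$ whose edges are the $\varepsilon$-regular pairs of density at least $2\eta$.
The next claim is the usual embedding argument of~\cite{EHSS,Sz72}.

\begin{claim}\label{claim:cluster}
(i) $R$ is $K_4$-free.\\
(ii) If $ij$ lies in a triangle of $R$, then $(V_i,V_j)$ has density less than $1/2+2\eta$.
\end{claim}

\begin{proof}
We use the following consequence of regularity. If $ij\in E(R)$ has density $\gamma$, and $Y\subseteq V_j$ has size at least $\varepsilon\ell$, then fewer than $\varepsilon\ell$ vertices of $V_i$ have less than $(\gamma-\eta)|Y|$ neighbors in $Y$.

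(i) Suppose that $1,2,3,4$ form a clique in $R$.
For $i=1,2,3$ in turn, choose $x_i\in V_i$ adjacent to the vertices chosen before, so that $x_1,\dots,x_i$ have at least $\eta^i\ell$ common neighbors in each of $V_{i+1},\dots,V_4$.
This is possible, since each step has at least $\eta^2\ell$ candidates and fewer than $3\varepsilon\ell$ of them fail.
The common neighborhood of $x_1,x_2,x_3$ in $V_4$ spans an edge, which completes a $K_5$.

(ii) Suppose that $1,2,3$ form a triangle and $(V_2,V_3)$ has density at least $1/2+2\eta$.
Choose a vertex of $V_1$ whose neighborhoods $X\subseteq V_2$ and $Y\subseteq V_3$ have size at least $\eta\ell$.
At least $(\eta-\varepsilon)\ell\ge\varepsilon\ell$ vertices of $X$ have $(1/2+\eta)|Y|$ or more neighbors in $Y$, so two of these vertices are adjacent.
They have at least $2\eta|Y|\ge\varepsilon\ell$ common neighbors in $Y$. These span an edge, and again we get a $K_5$.
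\end{proof}

Weight the edges of $R$ as in Theorem~\ref{thm:weighted}, and give non-edges weight $0$.
By Claim~\ref{claim:cluster}, the theorem applies to $R$, and the density of each $\varepsilon$-regular pair exceeds its weight by at most $2\eta$.
Distribute the clusters according to the resulting bipartition of $R$, and put $V_0$ on either side.
At most $3\varepsilon n^2$ edges of $G$ meet $V_0$, lie within a cluster, or belong to an irregular pair.
So the number of edges of $G$ inside the two parts is at most
\[
\left(\frac{k^2}{18}+2\eta\binom k2\right)\ell^2+3\varepsilon n^2\le\left(\frac1{18}+2\eta\right)n^2.
\]
As $\eta$ can be arbitrarily small, $d_2(K_5)\le1/9$. \qed

\subsection{Definitions and Notation}\label{sec:def}

From now on, $G$ is a weighted graph as in Theorem~\ref{thm:weighted}, and we may assume that it has an edge.
Write $w(xy)$ for the weight of $xy$, with $w(xy)=0$ if $xy$ is not an edge.
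Let $N(v)$ be the set of all neighbors of $v$, and put
\[
d_v=\sum_x w(vx),\qquad W=\sum_v d_v,\qquad c(X)=\sum_{x\in X,\ y\notin X}w(xy)\quad\text{for }X\subseteq V(G).
\]
Let $B=\max_X c(X)$ and $p=B/W$.
The total weight of $G$ is $W/2$, so our goal is $W/2-B\le n^2/18$.
A uniformly random set $X$ has $\EE[c(X)]=W/4$, hence
\[
\frac14\le p\le\frac12.
\]
Choose an ordered pair $(u,v)$ with probability $w(uv)/W$, and let $S=N(v)\setminus N(u)$.

\section{The union of two random sets}\label{sec:union}

Our first lemma bounds $B$ from below in terms of $S$. Its proof works for arbitrary positive edge weights.

\begin{lemma}\label{lemma:union}
$B\ge(2-3p)\,\EE[c(S)]$.
\end{lemma}

\begin{proof}
A vertex $x$ lies in $S$ if and only if $v\in N(x)$ and $u\notin N(x)$. Therefore
\[
\PP[x\in S]=\frac{c(N(x))}{W}\le p.
\]
Let $U$ be the union of two independent copies of $S$. For all vertices $x,y$,
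\begin{align*}
\PP[x\in U,\ y\notin U]
&=\PP[y\notin S]^2-\PP[x,y\notin S]^2\\
&=\big(\PP[y\notin S]+\PP[x,y\notin S]\big)\,\PP[x\in S,\ y\notin S]\\
&\ge\big((1-p)+(1-2p)\big)\,\PP[x\in S,\ y\notin S].
\end{align*}
Multiplying by $w(xy)$ and summing gives $B\ge\EE[c(U)]\ge(2-3p)\,\EE[c(S)]$.
\end{proof}

\section{Counting proof of Theorem~\ref{thm:weighted}}\label{sec:count}

It remains to estimate $\EE[c(S)]$.
When $G$ is triangle-free, this amounts to counting walks with three edges, and the next lemma follows from the Blakley--Roy inequality~\cite{BR}.
In general, the weight $1/2$ makes up for the triangles.

\begin{lemma}\label{lemma:count}
$\EE[c(S)]\ge2B-p^2n^2$.
\end{lemma}

\begin{proof}
For an edge $vx$, let $h_{vx}=|N(v)\cap N(x)|/2$. This is the total weight of the edges from either end of $vx$ to the common neighbors.

The quantity $W\cdot\EE[c(S)]$ is the sum of $w(uv)w(xy)$ over all quadruples $(u,v,x,y)$ of not necessarily distinct vertices such that $uv$ and $xy$ are edges, and $N(v)\setminus N(u)$ contains $x$ but not $y$.
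There are two kinds of such quadruples.
\begin{itemize}
\item $y\notin N(v)$. Here the conditions say that $vx$ is an edge, $u\in N(v)\setminus N(x)$ and $y\in N(x)\setminus N(v)$. For fixed $(v,x)$, these contribute $(d_v-h_{vx})(d_x-h_{vx})$.
\item $y\in N(v)\cap N(u)$. Here the conditions say that $vy$ is an edge and $u,x\in N(v)\cap N(y)$; the requirement $x\notin N(u)$ is then automatic, as $G$ is $K_4$-free. For fixed $(v,y)$, these contribute $h_{vy}^2$.
\end{itemize}
Summing over ordered pairs of adjacent vertices, we obtain
\begin{equation}\label{eq:identity}
W\cdot\EE[c(S)]=\sum_{(v,x):\,vx\in E(G)}\Big((d_v-h_{vx})(d_x-h_{vx})+h_{vx}^2\Big).
\end{equation}

Fix an edge $vx$, and write $h=h_{vx}$ and $s=(d_v+d_x)/2$.
We have $(s-h)^2+h^2\ge w(vx)s^2$, because the left-hand side is always at least $s^2/2$, and $h=0$ when $w(vx)=1$.
Using also $s^2\ge2pns-p^2n^2$ and $p\ge1/4$, we get
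\begin{align*}
(d_v-h)(d_x-h)+h^2&=(s-h)^2+h^2-\tfrac14(d_v-d_x)^2\\
&\ge w(vx)\big(pn(d_v+d_x)-p^2n^2\big)-p(d_v-d_x)^2.
\end{align*}
The last expression is at most $0$ when $vx$ is not an edge, so its sum over all $n^2$ ordered pairs $(v,x)$ is a lower bound for~\eqref{eq:identity}. That is,
\[
W\cdot\EE[c(S)]\ge2pn\sum_v d_v^2-p^2n^2W-p\Big(2n\sum_v d_v^2-2W^2\Big)=W(2B-p^2n^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
As $2-3p>0$, Lemmas~\ref{lemma:union} and~\ref{lemma:count} give $B\ge(2-3p)(2B-p^2n^2)$, which rearranges to $(3-6p)B\le p^2(2-3p)n^2$.
Since $W=B/p$, we conclude that
\[
\frac W2-B=\frac{(3-6p)B}{6p}\le\frac{p(2-3p)}{6}\,n^2=\frac{1-(1-3p)^2}{18}\,n^2\le\frac{n^2}{18}.\qedhere
\]
\end{proof}

\section*{AI Declaration}
The proof was found and this note was written by Claude, an AI system. No step relies on a computer calculation.

\end{document}
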